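# Array Folds Logic without Cycle Elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daca, Henzinger, and Kupriyanov proved that satisfiability in Array Folds Logic (AFL) is PSPACE-complete. Their upper bound rests on a small model property, obtained by removing, classifying, and reinserting cycles in the run of a counter machine. We give a shorter proof that only counts how often each step occurs. The counts satisfy exponentially many equations, but all except polynomially many are flow equations, whose minors are $0$ or $\pm1$. Cramer's rule then yields small counts, and Euler's theorem turns them into a small model. The proof treats folds, reads, writes, and array equalities together. It also gives the NP bound for a fixed number of folds per array.

## 1 Introduction

Programs often traverse an array in order to count something. Array Folds Logic, due to Daca, Henzinger, and Kupriyanov [5], describes such traversals by *fold* terms: small programs that scan an array, update counters, and compare counters and cells with symbolic values. The main theorem of [5] is that satisfiability of AFL is PSPACE-complete. The difficult part is to show that exponentially long arrays suffice.

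The obstacle is that the folds of a formula together have exponentially many control states. Describing their joint run by transition counts takes one equation per state. General bounds on integer solutions are exponential in the number of equations, so they give doubly exponential arrays. The proof in [5] therefore counts cycles instead of transitions. It marks transitions to keep the run connected, deletes unmarked cycles, bounds what remains, and groups the deleted cycles by their effect. It then builds a five-part integer program, applies Papadimitriou's bound [12], and reinserts the cycles.

However, this detour can be avoided. The size of a smallest solution is governed by determinants, and the equations attached to states do not make determinants grow.

Our contributions are as follows.

**1.** We prove the small model property, and with it PSPACE-completeness, directly from transition counts. The small model proof uses no outside results beyond elementary linear algebra and Euler's theorem on circuits.

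**2.** We show that the same counts are an NP certificate when the number of folds per array is fixed. In [5] this bound needs a second construction.

**Related work.** The proof in [5] is the only one we know for AFL. It adapts the cycle elimination of Gurari and Ibarra [8], a method still used to shorten runs with integer counters; see [3, Lemma 6.11]. Exponential witnesses also give the PSPACE bound for bounded-visit two-way Parikh automata [6], whose counters are tested only at the end of a run. From [5, 8, 9] we keep the division of a run into few stretches on which counters are monotone and tests are constant. Our final algorithm and, up to an end marker, our hardness reduction are those of [5].

The tools that replace cycle elimination are classical, and we claim only their combination. Flow equations with Euler's theorem are standard for Parikh images [15], which the decision procedure of [5] uses. Keeping all counts positive to ensure connectivity is familiar from vector addition systems [11]. Lemma 1 is a form of the rounding argument of [4, 7], and the minors of incidence matrices are textbook material [14]. Totally unimodular systems with a few extra rows are studied in integer programming [2]. Abstracting array cells by their relative order appears in [1].

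## 2 Array Folds Logic

We recall the logic of [5]. Arrays are finite integer sequences indexed from $0$, and constants are written in binary. The sign of a number is $-1$, $0$, or $1$; signs of vectors are taken componentwise.

### 2.1 Syntax

Below, $a$ is an array variable, $x$ an integer variable, $\kappa$ an integer constant, and ${\approx}\in\{<,>,=,\neq\}$.

$$
\begin{aligned}
A &::= a \mid A\{T\leftarrow T\}\\
T &::= \kappa \mid x \mid T+T \mid A[T] \mid \lvert A\rvert\\
V &::= (T,\dots,T) \mid \mathit{fold}_A\,V\,F\\
B &::= A=A \mid T=T \mid T<T \mid V=V \mid \neg B \mid B\wedge B\\
F &::= (\mathit{grd}\Rightarrow\mathit{upd},\ \dots,\ \mathit{grd}\Rightarrow\mathit{upd})\\
\mathit{grd} &::= \mathbf e\approx T \mid \mathbf i\approx T \mid \mathbf c_j\approx T \mid \mathbf s\approx\kappa \mid \mathit{grd}\wedge\mathit{grd}\\
\mathit{upd} &::= \mathbf c_j \mathrel{+{=}} \kappa \mid \mathbf s\leftarrow\kappa \mid \mathit{skip} \mid \mathit{break} \mid \mathit{upd};\mathit{upd}
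\end{aligned}
$$

A function $F$ is a list of *branches*. Its local variables are the current cell $\mathbf e$, the index $\mathbf i$, the counters $\mathbf c_j$, and the state $\mathbf s$. They are distinct from the variables in terms $T$, and a branch updates each of them at most once.

The *control graph* of a function has as vertices $0$ and the constants assigned to $\mathbf s$. A branch contributes an edge from each state that passes its tests on $\mathbf s$ to the resulting state. AFL imposes the following condition.

> **Monotonicity.** For each counter and each strongly connected component (SCC) of the control graph, the increments of that counter on edges inside the SCC are all $\ge0$ or all $\le0$.

### 2.2 Semantics

The term $\mathit{fold}_a\,V\,F$ starts in state $0$, with its index and counters set to $V$. It stops if $\mathbf i\notin[0,|a|)$. Otherwise it sets $\mathbf e=a[\mathbf i]$ and selects the first branch whose guard holds. It also stops if there is no such branch, or if the branch contains $\mathit{break}$. In all other cases it applies the updates, increments $\mathbf i$, and repeats. Its value is the final vector of index and counters. Guards are mutually exclusive in [5]; we do not need this assumption.

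The other symbols have their usual meaning. Accesses out of range are not specified in [5]. We let such a read return $0$ and such a write leave the array unchanged.

**Flat formulas.** Split vector equalities into components, and name subterms by fresh variables whose definitions are added as conjuncts. In polynomial time we obtain an equisatisfiable *flat* formula, whose models restrict to models of the original formula. Let $X$ consist of its integer variables and the lengths $|a|$ of its arrays. Its atoms are of three kinds, where all integer arguments belong to $X$:

- *arithmetic atoms* $x=\kappa$, $\;x=y$, $\;x<y$, and $x_1+x_2=y$;
- *array atoms* $a=b$, $\;y=a[x]$, and $b=a\{x\leftarrow y\}$;
- *fold atoms* $\vec y=\mathit{fold}_a\,\vec x\,F$, where every term $T$ in $F$ belongs to $X$.

We may assume that a flat formula has at least one array and a variable defined to be $0$. We denote its size by $n$.

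## 3 Motivating Example

Let $F_q$ have the branches $\mathbf s=j\wedge\mathbf e=1\Rightarrow\mathbf s\leftarrow(j+1)\bmod q$ for $0\le j<q$, and the branch $\mathbf s=0\wedge\mathbf e=-1\Rightarrow\mathit{skip}$. Consider

$$
a[0]=1\ \wedge\ a[x]=-1\ \wedge \bigwedge_{q\in\{2,3,5\}}\mathit{fold}_a\,0\,F_q=|a|.
$$

Its shortest model consists of thirty $1$'s followed by $-1$. The three folds jointly traverse a cycle of thirty states, so counting transitions produces thirty equations. With more primes, the number of equations grows faster than any polynomial in the size of the formula.

Yet these equations merely say that consecutive transitions of the cycle are taken equally often. In contrast, thirty equations of the form $z_{j+1}=2z_j$ force a positive solution to reach $2^{30}$. Counting equations does not distinguish the two systems, but their determinants do.

## 4 Complexity

We first show how to shorten a walk in a graph while keeping the signs of a few linear quantities. We then view a model as such a walk.

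### 4.1 Short Walks

**Lemma 1.** *Let $M$ be an integer matrix with $N$ columns whose minors have absolute value at most $\Delta\ge1$. For every integer vector $\vec w\in\ker M$ there is an integer vector $\vec w'\in\ker M$ with the same signs such that $|w'_i|\le\min(|w_i|,N\Delta)$ for all $i$.*

*Proof.* Say that $\vec g$ *conforms* to $\vec w$ if each nonzero $g_i$ has the sign of $w_i$. Given a nonzero real vector $\vec w\in\ker M$, choose a nonzero conforming $\vec g\in\ker M$ of minimal support.

Every nonzero $\vec g'\in\ker M$ supported within the support of $\vec g$ is a multiple of $\vec g$. Indeed, let $\theta$ be a ratio $g_i/g'_i$, with $g'_i\neq0$, of least absolute value. Then $\vec g-\theta\vec g'$ conforms to $\vec w$ and has smaller support than $\vec g$, so it is zero. The columns of $M$ in the support of $\vec g$ thus have a one-dimensional kernel. By Cramer's rule, we can scale $\vec g$ by a positive factor to an integer vector with entries of absolute value at most $\Delta$.

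Subtract from $\vec w$ the largest multiple of $\vec g$ that leaves a vector conforming to $\vec w$. This shrinks the support. Repeating at most $N$ times gives $\vec w=\sum_j\lambda_j\vec g_j$, where $\lambda_j>0$ and each $\vec g_j$ conforms to $\vec w$.

Choose $\mu_j\in(0,1]$ with $\lambda_j-\mu_j\in\mathbb N$, and put $\vec w'=\sum_j\mu_j\vec g_j$. This vector differs from $\vec w$ by an integer vector. Neither sum has any cancellation, so the signs and bounds are as claimed. ∎

We use Euler's theorem in the following form: a connected finite directed multigraph in which each vertex has equal in-degree and out-degree has a closed walk that uses every edge exactly once.

**Lemma 2 (Short walks).** *Let $\pi$ be a walk in a directed graph, $E$ the set of edges it uses, and $\vec z\in\mathbb N^E$ their numbers of occurrences. Let $\vec v\in\mathbb Z^X$, and let $\ell_1,\dots,\ell_r$ be affine forms in $(\vec v,\vec z)$ whose coefficients and constant terms are integers of absolute value at most $C\ge1$. Put $N=|X|+|E|+r+1$.*

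*Then there are $\vec v'\in\mathbb Z^X$ and a walk $\pi'$, with counts $\vec z'$, such that:*

1. *$\pi'$ has the same first vertex, last vertex, and edge set as $\pi$;*
2. *$\ell_i(\vec v',\vec z')$ and $\ell_i(\vec v,\vec z)$ have the same sign for every $i$;*
3. *all entries of $\vec v'$ and $\vec z'$ have absolute value at most $N(NC)^r$.*

*Proof.* Close $\pi$ by a new *return edge* from its last vertex to its first, with count $t=1$. Put $u_i=\ell_i(\vec v,\vec z)$. The vector $(\vec v,\vec z,t,\vec u)$ solves a homogeneous system with two kinds of rows:

- a *flow row* for each vertex, saying that its incoming and outgoing counts have the same sum;
- the $r$ rows $u_i=\ell_i(\vec v,\vec z)$, with each constant term multiplied by $t$.

Within the flow rows, every column is zero or has one $1$, one $-1$, and zeros elsewhere. Hence every minor of these rows is $0$ or $\pm1$: either some column of the minor has a single nonzero entry, and we expand along it and use induction, or its rows sum to zero.

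Now take any minor of the whole system and expand it along its rows of the second kind. We get at most $N^r$ terms. Each is a minor of the flow rows times a factor of absolute value at most $C^r$. So Lemma 1 applies with $\Delta=(NC)^r$.

Let $(\vec v',\vec z',t',\vec u')$ be the resulting solution. Signs are preserved, so all $z'_e\ge1$, and $0<t'\le t$ gives $t'=1$. The multigraph with $z'_e$ copies of each $e\in E$ and one return edge is therefore connected. By the flow rows it has an Euler circuit. Removing the return edge leaves $\pi'$. ∎

The number of vertices does not occur in the exponent. We can thus afford an exponentially large graph, provided that $r$ is polynomial.

### 4.2 Models as Walks

Fix a flat formula and an interpretation. Let $\vec v\in\mathbb Z^X$ be the values of $X$, and let $L$ be the largest array length.

**Definition 1.** The *sweep* runs all folds together over the times $p=0,\dots,L$. At time $0$, each fold is in its initial configuration. Between times $p$ and $p+1$, a fold takes one step if its index equals $p$ and it does not stop there. Otherwise it stays unchanged.

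Thus a fold waits until $p$ reaches its starting index, advances with $p$, and is left behind when it stops. A fold that starts out of range never moves. At time $L$, every fold holds its result.

**Definition 2.** The *tests* are the differences $p-x$, $\;\mathbf i-x$, $\;\mathbf c-x$, and $\mathbf i-p$, where $x\in X$, and $\mathbf i$ and $\mathbf c$ range over the indices and counters of all folds. There are $k=O(n^2)$ tests, and $\vec d_p\in\mathbb Z^k$ denotes their values at time $p$. The *type* $\tau_p$ records:

- the states of all folds at time $p$;
- the signs of $\vec d_p$;
- the relations $<$ and $=$ among the members of $X$ and the cells $a[p]$, for all arrays $a$ with $p<|a|$.

The *phase* of a type consists of its signs and the SCCs of its states.

There are $2^{O(n^2)}$ types. We need three observations about them.

**(T1)** *The type $\tau_p$ determines the states at time $p+1$ and the increment $\delta(\tau_p)=\vec d_{p+1}-\vec d_p$, independently of the interpretation.* Indeed, it shows which folds have their index at $p$ and in range, and it decides their guards. The entries of $\delta$ have absolute value at most $2^n$. Also, $\vec d_0=D\vec v$ for a matrix $D$ with entries $0,\pm1$ that depends only on the formula.

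**(T2)** *The set of occurring types and the last type determine the truth of all array and fold atoms.* A fold atom says that certain tests vanish at time $L$. An equality says that two lengths agree and that the two cells agree at each time. A write $b=a\{x\leftarrow y\}$ says the same, except that it requires $b[p]=y$ when $p=x<|a|$. A read $y=a[x]$ says that $y=a[p]$ at the time with $p=x<|a|$, or that $y=0$ if there is no such time.

**(T3)** *There are $O(n^3)$ phases in a sweep. Each occupies an interval of time, on which every test is monotone.* A fold never returns to an SCC it has left, so the tuple of SCCs splits time into at most $n+1$ intervals. On each of them the counters are monotone, $p$ and $\mathbf i$ do not decrease, and $\mathbf i-p$ does not increase. Hence every test is monotone there and changes sign at most twice. This splits the interval into at most $2k+1$ phases.

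### 4.3 Small Models

**Lemma 3 (Small model property).** *Every satisfiable flat formula of size $n$ has a model in which all integer variables, array lengths, and cells have absolute value at most $2^{O(n^7)}$.*

*Proof.* Take a model and regard $\pi=\tau_0\tau_1\cdots\tau_L$ as a walk whose vertices are types. Let $E$ be its set of edges and $\vec z$ their counts. For $e=(\tau,\tau')$ write $\delta(e)=\delta(\tau)$.

Number the phases $1,\dots,h$ in order of appearance. By (T3), each edge stays in its phase or enters the next one. The values of the tests at the first and last times of phase $j$ are therefore

$$
\mathit{first}_j=D\vec v+\sum_{e\text{ starts in a phase}\,<\,j}z_e\,\delta(e),
\qquad
\mathit{last}_j=D\vec v+\sum_{e\text{ ends in a phase}\,\le\, j}z_e\,\delta(e).
$$

*Step 1: shortening the walk.* Apply Lemma 2 to the following forms:

- (a) the difference of the two sides of each arithmetic atom;
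- (b) $x-y-\kappa$, for all $x,y\in X$ and $0\le\kappa\le n$;
- (c) all components of $\mathit{first}_j$ and $\mathit{last}_j$, for $1\le j\le h$.

Here $r=O(n^5)$, $C=2^n$, and $N\le2^{O(n^2)}$. We obtain values $\vec v'$ bounded by $2^{O(n^7)}$, and a walk $\pi'=\tau'_0\cdots\tau'_{L'}$ with counts $\vec z'$. We show that $\pi'$ is the sequence of types of an interpretation with values $\vec v'$.

*Step 2: checking the tests.* Put $\vec d'_p=D\vec v'+\sum_{q<p}\delta(\tau'_q)$. The walk $\pi'$ also passes through the phases $1,\dots,h$ in order. At the two ends of phase $j$, the vector $\vec d'_p$ thus equals $\mathit{first}_j$ and $\mathit{last}_j$, evaluated at $(\vec v',\vec z')$. By (c), both have the signs recorded in phase $j$.

Between these ends, $\pi'$ uses only edges that $\pi$ uses inside phase $j$. By (T3), each component of $\vec d'_p$ is monotone there, so it keeps its sign. Hence $\vec d'_p$ has the signs recorded in $\tau'_p$ for every $p$.

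*Step 3: filling the arrays.* Give each array the length prescribed by $\vec v'$. The component of $\vec d'_p$ for the test $p-|a|$ is exactly $p$ minus this length. Since $\pi'$ starts in $\tau_0$ and ends in $\tau_L$, Step 2 shows that the lengths are nonnegative and that their maximum is $L'$. It also shows that $\tau'_p$ mentions a cell of $a$ exactly when $p<|a|$.

By (b), $\vec v'$ and $\vec v$ order $X$ in the same way. Moreover, each gap between neighbouring values either keeps its size or contains at least $n$ integers in both. A type mentions at most $n$ cells. So for each $p$ we can choose the cells at position $p$ in the order recorded in $\tau'_p$, each within distance $n$ of an entry of $\vec v'$. This defines an interpretation within the stated bound.

Its sweep has test values $\vec d'_p$ and type $\tau'_p$ at time $p$, by induction on $p$. At time $0$ all states are $0$ and the tests equal $D\vec v'$. If the claim holds at time $p$, then (T1) gives the right states and test values at time $p+1$, because $(\tau'_p,\tau'_{p+1})\in E$. In both cases the signs are right by Step 2, and the order is right by construction.

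The two sweeps thus have the same set of types and the same last type. By (a) and (T2), every atom keeps its truth value, so the new interpretation is a model. ∎

Since flattening is polynomial, an arbitrary satisfiable formula $\phi$ has a model bounded by $2^{\mathrm{poly}(|\phi|)}$. We now obtain the main theorem of [5].

**Theorem 1.** *Deciding whether an AFL formula has a model is PSPACE-complete.*

*Proof. Membership.* Flatten the formula, and let $K$ be the bound of Lemma 3. Guess $\vec v$ within this bound, with nonnegative lengths. Perform the sweep, guessing the cells at position $p$, also within the bound, at time $p$.

It suffices to store $\vec v$, $p$, the current cells, the configurations of the folds, and one bit per array atom for the conditions in (T2). No counter exceeds $K+K2^n$ in absolute value. At the end, evaluate the formula. This takes nondeterministic polynomial space, which equals PSPACE by Savitch's theorem [13].

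*Hardness.* Kozen [10] proved that it is PSPACE-complete to decide whether given deterministic finite automata $\mathcal A_1,\dots,\mathcal A_s$ accept a common word. Encode letters as positive integers and states as integers, with initial state $0$. Let $F_j$ have a branch $\mathbf s=q\wedge\mathbf e=\alpha\Rightarrow\mathbf s\leftarrow q'$ for each transition $q\xrightarrow{\alpha}q'$ of $\mathcal A_j$. Add a branch $\mathbf s=q\wedge\mathbf e=-1\Rightarrow\mathit{skip}$ for each accepting state $q$. The guards are mutually exclusive, and there are no counters. Consider

$$
0\le x<|a|\ \wedge\ a[x]=-1\ \wedge\ \bigwedge_{j=1}^{s}\mathit{fold}_a\,0\,F_j=|a|.
$$

A common word followed by $-1$ gives a model. Conversely, no fold stops early in a model, so the prefix of $a$ before its first $-1$ is accepted by every automaton. ∎

## 5 Decision Procedure for a Restricted Fragment

The fragment $m$-AFL allows at most $m$ folds per array. As in [5], arrays asserted to be equal count as one; otherwise the reduction above could spread its folds over equal copies of $a$. To be precise, put the flat formula in negation normal form. Link two arrays if they share a write or an unnegated equality, and call the connected components *groups*. We require at most $m$ folds over each group.

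**Corollary 1.** *For each fixed $m$, satisfiability of $m$-AFL is NP-complete.*

*Proof.* Hardness holds because Boolean combinations of atoms $x=0$ encode propositional satisfiability.

For membership, guess a set of literals of the formula that makes it true propositionally. Replace each $a\ne b$ by a guess of $|a|\ne|b|$ or $a[x]\ne b[x]$, with $x$ fresh, and flatten again. The groups of the resulting conjunction still have at most $m$ folds. They interact only through $X$, so we can sweep each group separately.

In a model, the arrays of a group have equal lengths, and equal cells at every position that is not the value of a member of $X$. Its sweep therefore has at most $h\,n^m(2n+1)+n$ types, which is polynomial. Concatenate the walks of all groups, using disjoint vertex sets, and apply Lemma 2 with the forms (a), (b), and the forms (c) of every group. The new walk again splits into one walk per group, with the same ends and edges.

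The certificate consists of $\vec v'$ and, for each group, its graph of types, end vertices, phase numbering, and counts $\vec z'$. With numbers in binary, it has polynomial size. The verifier checks for each group that:

1. the counts are positive, and the graph with its return edge is connected and satisfies the flow rows;
2. the first type has all states $0$, and each edge changes the states according to (T1);
3. the end vertices lie in phases $1$ and $h$, and each edge stays in its phase or enters the next;
4. no component of $\delta$ takes both positive and negative values on the edges inside a phase, and $\mathit{first}_j$ and $\mathit{last}_j$ have the signs of phase $j$;
5. each array has length $\sum_e z'_e$, and each type mentions exactly the cells its signs prescribe, in an order realizable with $\vec v'$.

Finally, it evaluates the literals using $\vec v'$ and (T2). All of this takes polynomial time, and the certificate constructed above passes. Conversely, check 1 gives a walk for each group by Euler's theorem. Checks 2–5 supply the properties used in Steps 2 and 3 of Lemma 3, which turn these walks into a model. ∎

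## 6 Conclusion

The small model property of AFL follows from two facts: a sweep has polynomially many phases, and flow equations have minors $0$ or $\pm1$, however many there are. Together they make cycle elimination unnecessary and give both complexity bounds of [5] from one construction. We have not tried to optimize the exponent in Lemma 3.
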